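\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eu}{\operatorname{eu}}
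\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Maximal Subbundles over the Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the ranks for which the Mukai--Sakai bound holds for the real subbundles of an orientable vector bundle on a real curve, and we show that a signed count of real maximal subbundles of rank $2K$ in rank $2N$ equals the number of complex maximal subbundles of rank $K$ in rank $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Nagata} Nagata shows that a ruled surface over a complex curve of genus $g$ has a section of self-intersection at most $g$. Mukai and Sakai \cite{MS} extend this to all ranks. For a subsheaf $S$ of rank $k$ in a vector bundle $E$ of rank $n$, put
\[
s(E,S):=k\deg E-n\deg S,\qquad D:=k(n-k).
\]
The minimum of $s(E,S)$ is the {\em Segre invariant} $s_k(E)$, and the subbundles attaining it are called {\em maximal}. The theorem of Mukai and Sakai is the inequality
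\begin{equation}\label{eqn:MS}
s_k(E)\le Dg.
\end{equation}
Hirschowitz \cite{Hirschowitz} finds the exact value of $s_k(E)$ for a general $E$. When this value is $D(g-1)$ there are finitely many maximal subbundles, and Holla \cite{Holla} counts them using the Vafa--Intriligator formula.

We take up the same two problems, existence and enumeration, when the curve, the bundle and the subbundles are all defined over $\R$. For a real bundle $E$, the invariant $s_k(E)$ will always be the minimum over {\em real} subsheaves. The closest earlier work we know of is that of Okonek and Teleman. They study the real Quot schemes of rank one subsheaves in \cite{OT1}, and in the introduction to \cite{OT2} they predict a priori lower bounds for zero-dimensional moduli spaces in real gauge theory, of which finite real Quot schemes are an instance. Parity alone gives no such bound in even rank: a general bundle of rank two with $s_1=g-1$, for example, has $2^g$ maximal line subbundles.

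Call a bundle $E$ on a real curve $C$ {\em orientable} if the vector bundle $E(\R)\to C(\R)$ is orientable, as it is whenever $\det E$ is trivial. Our answer to the existence problem is as follows (Corollary~\ref{cor:Main}).
\begin{quote}
{\em For given $k$ and $n$, the bound \eqref{eqn:MS} holds for all orientable bundles on all real curves with a real point if and only if $k(n-k)$ is even.}
\end{quote}
When $D$ is odd the failure is linear in the genus: we construct bundles of trivial determinant with
\[
s_k(E)\ge (D+1)g-D+1.
\]
If $8\nmid n$, or if $k$ is $1$ or $n-1$, we prove the matching upper bound $(D+1)g$. In particular, the correct form of Nagata's theorem over $\R$ has $2g$ in place of $g$, and $2g$ is attained in every genus.

The case of even ranks, $k=2K$ and $n=2N$, rests on a signed count. We orient the real Quot scheme and show that its virtual intersection numbers are those of the {\em complex} Quot scheme for the ranks $K$ and $N$ (Theorem~\ref{thm:Halving}). It follows that Hirschowitz's sharp bound holds over $\R$ for subsheaves of even degree, and that the signed count of real maximal subbundles of even degree is Holla's number for half the ranks and half the degrees (Theorem~\ref{thm:Count}). The table gives some values for a general orientable bundle of degree $(n-k)(g-1)$, whose maximal subbundles have degree zero. The fourth column is a lower bound for the number of real ones.

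\medskip
\begin{center}
\begin{tabular}{|c|c|c|r|r|}
\hline
$n$&$k$&$g$&signed real count&complex count\\
\hline\hline
4&2&2&4&40\\ \hline
4&2&3&8&288\\ \hline
6&2&2&9&315\\ \hline
6&2&3&27&8883\\ \hline
8&2&2&16&1344\\ \hline
8&4&2&40&18720\\ \hline
\end{tabular}
\end{center}
\medskip

For Grassmannians, this halving of ranks goes back to Pontryagin. It is used for lower bounds by Finashin and Kharlamov \cite{FK}, and is explained through a circle action by Feh\'er and Matszangosz \cite{FM}. We use the same circle action, together with the localization computation of Marian and Oprea \cite{MO} on the complex Quot scheme. Two points are new. The fixed locus of the circle is connected, which settles all the signs at once, and the term coupling a subsheaf to its conjugate is computed by the fact that conjugation reverses the orientation of the curve.

The examples for odd $D$ come from a degeneration in which the real Grassmannian is pushed toward a union of complex Schubert varieties. Since it has odd dimension, it loses a dimension in the limit, and this happens once for each node of a degenerate curve. Degenerations by a one-parameter subgroup are used by Sottile \cite{Sottile} for the opposite purpose of making all solutions real.

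We leave two questions open. We do not know the optimal coefficient of $g$ for the remaining odd $k$ when $8\mid n$, and we do not know if orientability can always be dropped when $k$ and $n$ are even; see Remark~\ref{rem:NonOrientable}.

Curves are smooth, projective and geometrically connected, except for the nodal curve in \S\ref{sec:Examples}. For a curve $C$ we write $X=C(\C)$, and $\sigma\colon X\to X$ is the conjugation if $C$ is real. Degrees are computed over $\C$, and we always have $0<k<n$.

\section{Quot schemes and zero loci}

Let $C$ be a curve of genus $g$ over $\R$ or $\C$. We write $Q_d(E)$ for the projective scheme parametrizing subsheaves of $E$ of rank $k$ and degree $-d$. We let $\sS$ be the universal subsheaf, which is locally free, and $p$ the projection along $C$. For $z\in X$, the restriction $\sS_z$ is a complex vector bundle whose topological type does not depend on $z$. The constructions in this section follow \cite{Bertram, Holla, MO}.

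\begin{lemma}\label{lem:ZeroLocus}
Let $0\to E'\to E\to\sT\to0$ be exact, with $E$ a vector bundle and $\sT$ a torsion sheaf, and let $B_\sT:=p_*(\sS^\vee\otimes\sT)$.\\[3pt]
1. $B_\sT$ is a vector bundle on $Q_d(E)$, and $Q_d(E')$ is the zero scheme of the section $\beta_\sT$ given by $\sS\to E\to\sT$.\\[2pt]
2. On complex points, $B_\sT$ is topologically a sum of $\deg\sT$ copies of $\sS_z^\vee$. If $C$ is real and the support of $\sT$ has no real point, then $B_\sT(\R)$ is the real vector bundle underlying a sum of $\frac12\deg\sT$ copies of $\sS_z^\vee$.
\end{lemma}

\begin{proof}
A family in $Q_d(E)$ is a family of vector bundles with a map to $E$ that is injective, as a map of sheaves, on each fiber of $p$. It lies in $Q_d(E')$ exactly when the composition to $\sT$ vanishes. A composition series of $\sT$ filters $B_\sT$ by the vector bundles $p_*(\sS^\vee|_x)$, for closed points $x$ of $C$. This gives (1) and (2).
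\end{proof}

\begin{lemma}\label{lem:Embedding}
Let $E$ be a bundle of rank $n$ on a real curve $C$, and let $x$ be a non-real closed point. For all large $j$ there is an injection $E(-jx)\to\sO^n$. If $E$ is orientable, it may be taken to be an isomorphism at every real point. In particular, an orientable bundle has even degree.
\end{lemma}

\begin{proof}
The curve $U=C\setminus\{x\}$ is affine, so $E^\vee|_U$ is generated by finitely many sections. Any $n$ generically independent sections give the required injection. If $E$ is orientable, then $E^\vee(\R)$ has a continuous frame, since $C(\R)$ is a union of circles. We write the frame in terms of the generating sections and approximate the coefficients by regular functions on $U$, using the Stone--Weierstrass theorem. The resulting $n$ sections are independent at each real point.
\end{proof}

Twisting $E$ and $S$ by $\sO(-jx)$ changes neither $s(E,S)$, nor orientability, nor the parity of $\deg S$. We may therefore work with subsheaves of the trivial bundle, and we set $Q_d:=Q_d(\sO^n)$ for $d\ge0$.

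Fix an effective divisor $\Delta$ of degree at least $2g$, containing no real point if $C$ is real. Let
\[
M=M_{k,n,d}\subset Q_d(\sO(\Delta)^n)
\]
be the open subscheme on which $H^1(S^\vee(\Delta))=0$. Let $B$ and $\beta$ be the restrictions to $M$ of the bundle and section of Lemma~\ref{lem:ZeroLocus} for the inclusion $\sO^n\subset\sO(\Delta)^n$.

\begin{lemma}\label{lem:Chart}
1. $Q_d$ is contained in $M$, and is the zero scheme of $\beta$.\\[2pt]
2. $M$ is smooth and geometrically irreducible, with tangent space $\Hom(S,\sO(\Delta)^n/S)$ at $S$.\\[2pt]
3. In $K_0(M)$ we have
\begin{align*}
T_M&=n\,Rp_*(\sS^\vee(\Delta))-Rp_*(\sS^\vee\otimes\sS),\\
T_M-B&=n\,Rp_*\sS^\vee-Rp_*(\sS^\vee\otimes\sS).
\end{align*}
The latter class has rank $nd-D(g-1)$.
\end{lemma}

\begin{proof}
If $S\subset\sO^n$, the dual map $\sO^n\to S^\vee$ has torsion cokernel, so $H^1(S^\vee(\Delta))$ is a quotient of $H^1(\sO(\Delta))^n=0$. With Lemma~\ref{lem:ZeroLocus}, this proves (1).

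At a point of $M$, the obstruction space $H^1(S^\vee\otimes(\sO(\Delta)^n/S))$ is a quotient of $H^1(S^\vee(\Delta))^n=0$. This gives smoothness and (3). Finally, $M$ is open in the total space of the vector bundle with fiber $H^0(S^\vee(\Delta))^n$ over an open substack of the stack of bundles of rank $k$ and degree $-d$, and this stack is geometrically irreducible.
\end{proof}

The localized top Chern class of $(B,\beta)$ \cite[\S14.1]{Fulton} is a class $[Q_d]^\vir$ of dimension $nd-D(g-1)$ in the Chow group of $Q_d$, compatible with base change from $\R$ to $\C$. We evaluate a symmetric polynomial $P(x_1,\ldots,x_k)$ on the Chern roots of $\sS_z^\vee$, and accordingly write $c_i$ for the $i$th elementary symmetric polynomial. Let $\vartheta$ be the pullback of the class of a point by $\det\colon M\to\Pic^{-d}(C)$. Working over $\C$, we set
\[
\langle P\rangle_{k,n,d}:=\deg\big(P\cap[Q_d]^\vir\big),\qquad
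\langle\vartheta P\rangle_{k,n,d}:=\deg\big(\vartheta P\cap[Q_d]^\vir\big).
\]
Homogeneous terms of the wrong degree contribute zero. These numbers are integers if $P$ has integer coefficients.

\section{Determinants and orientations}

In this section $C$ is real. By Lemma~\ref{lem:ZeroLocus}(2), the bundle $B(\R)$ is orientable.

\begin{proposition}\label{prop:Orientation}
If $k$ and $n$ are even, the manifold $M(\R)$ is orientable.
\end{proposition}

\begin{proof}
Let $\lambda:=\det Rp_*\colon K_0(C\times M)\to\Pic(M)$, written additively. Squares of line bundles are orientable on $M(\R)$, so we compute modulo $2\Pic(M)$. As $n$ is even, Lemma~\ref{lem:Chart}(3) gives $\det T_M\equiv\lambda(\sS^\vee\otimes\sS)$.

Let $F^*$ be the filtration of $K_0$ by codimension of support. On a smooth quasi-projective variety it is multiplicative, and the determinant identifies $F^1/F^2$ with the Picard group (see \cite[Examples 15.1.5 and 15.3.6]{Fulton}). Since $Rp_*F^3\subset F^2$, the map $\lambda$ vanishes on $F^3$. Let $\sL=\det\sS$ and write $[\sS]=k+a$, $[\sS^\vee]=k+a'$. Then
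\[
[\sS^\vee\otimes\sS]=k^2+k(a+a')+aa',\qquad aa'\equiv([\sL]-1)([\sL^{-1}]-1)\mod F^3.
\]
As $k$ is even, we get $\det T_M\equiv\lambda(\sL)+\lambda(\sL^{-1})$.

Let $\sum_xn_xx$ be a canonical divisor of $C$. By Serre duality,
\[
\lambda(\sL^{-1})=\lambda(\sL\otimes\omega_C)=\lambda(\sL)+\sum_xn_x\det p_*(\sL|_x),
\]
and hence
\[
\det T_M\equiv\sum_xn_x\det p_*(\sL|_x)\mod 2\Pic(M).
\]
If $x$ is not real, $p_*(\sL|_x)$ gives a complex line bundle on $M(\R)$, which is orientable. If $x$ is real, the first Stiefel--Whitney class of $\sL|_x$ on $M(\R)$ depends only on the component of $C(\R)$ containing $x$. The cotangent bundle of a circle is trivial, so the sum of the $n_x$ over each component is even. Thus $w_1(M(\R))=0$.
\end{proof}

For $k$ and $n$ even, choose orientations of $M(\R)$ and $B(\R)$. The zero set $Q_d(\R)$ of $\beta$ is compact, so the pullback by $\beta$ of the Thom class of $B(\R)$ is a compactly supported class $\tau$ on $M(\R)$. We define
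\[
\langle P\rangle^\R_{k,n,d}:=\int_{M(\R)}\tau\cdot P,
\]
where $P$ is evaluated on the Chern roots of the complex vector bundle $\sS_z^\vee$ on $M(\R)$.

\section{Fixed loci and residues}

We use the localization formula \cite{AB} in the following form. Let a compact torus $T$ act on an oriented manifold $M$. Let $\beta$ be an invariant section, with compact zero set, of an oriented equivariant bundle $B$, and let $\tau$ be the pullback of the equivariant Thom class. Suppose that $M^T$ is a complex manifold, that the restrictions of $T_M$ and $B$ to $M^T$ are equivariant complex bundles carrying their complex orientations, and that $\beta|_{M^T}$ is a transverse holomorphic section of the fixed part of $B$. Then
\begin{equation}\label{eqn:Loc}
\int_M\tau\cdot\alpha=\sum_Z\int_Z\frac{\alpha}{\eu\big((T_M-B)^{\mathrm{mov}}\big)},
\end{equation}
where $Z$ runs over the components of the zero set of $\beta$ in $M^T$ and $\eu$ is the equivariant Euler class. Cohomology has rational coefficients in this section.

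\subsection{The contribution of a fixed locus}

Let $V=V_1\oplus\ldots\oplus V_n$ be a sum of distinct characters of $T$, with $c_1(V_j)=-w_j$, and put $R(x):=\prod_j(x-w_j)$. Given $I\subset\{1,\ldots,n\}$ and integers $d_i\ge0$, $i\in I$, with sum $d$, let $Z=\prod_{i\in I}X^{(d_i)}$ be the product of symmetric powers, with universal divisors $\Xi_i$. On $X\times Z$ we have
\[
\sG=\bigoplus_{i\in I}\sG_i\subset\sO\otimes V,\qquad\sG_i:=\sO(-\Xi_i)\otimes V_i.
\]
The first Chern class of $\sG_{i,z}^\vee$ is $x_i=w_i+\eta_i$, where $\eta_i$ is the class of the locus of divisors containing $z$. Let $\sN$ be the moving part of $Rp_*(\sG^\vee\otimes V)-Rp_*(\sG^\vee\otimes\sG)$, and let $\vartheta$ be the pullback of the point class by $\det\sG\colon Z\to\Pic^{-d}(X)$. The following is the computation of \cite[\S\S3--4]{MO}, in the form we need.

\begin{lemma}\label{lem:Residue}
Let $\phi$ be a rational function of the $x_i$, regular at the point $x_i=w_i$. Then
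\[
\int_Z\frac{\phi}{\eu(\sN)}=(-1)^{(|I|-1)d}\Res_{x_i=w_i}\ \phi\prod_{\substack{i,j\in I\\ i\ne j}}(x_i-x_j)^{1-g}\prod_{i\in I}\frac{R'(x_i)^g\,dx_i}{R(x_i)^{d_i+1}}.
\]
Multiplying the integrand by $\vartheta$ multiplies the form on the right by
\[
\Big(\sum_{i\in I}R(x_i)/R'(x_i)\Big)^g.
\]
\end{lemma}

\begin{proof}
The Euler class of a virtual bundle on $Z$ with no fixed part is determined by its equivariant Chern character. By Grothendieck--Riemann--Roch,
\begin{equation}\label{eqn:GRR}
\ch Rp_*\sW=p_*\ch\sW+(1-g)\ch\sW_z.
\end{equation}
It follows that $Rp_*\sW+(Rp_*\sW^\vee)^\vee$ has Chern character $(2-2g)\ch\sW_z$. For $\sW=\sG_i^\vee\otimes\sG_j$ with $i\ne j$, the class $Rp_*\sW^\vee$ has rank $d_j-d_i+1-g$, so
\[
\eu(Rp_*\sW)\eu(Rp_*\sW^\vee)=(-1)^{d_i+d_j}(x_i-x_j)^{1-g}(x_j-x_i)^{1-g}.
\]

Let $\xi_{i,1},\ldots,\xi_{i,2g}\in H^1(X^{(d_i)})$ be the pullback of a symplectic basis from the Jacobian, and put $\theta_{i,a}=\xi_{i,a}\xi_{i,a+g}$ and $\theta_i=\sum_{a=1}^g\theta_{i,a}$. By \cite[Chap.~VIII, \S2]{ACGH}, the class $Rp_*(\sG_i^\vee\otimes V_j)$ has Chern character $e^{x_i-w_j}(d_i+1-g-\theta_i)$. For $j\ne i$ its Euler class is therefore $(x_i-w_j)^{d_i+1-g}\exp(-\theta_i/(x_i-w_j))$. With $R_i(x)=R(x)/(x-w_i)$ and $\psi_i=R_i'(x_i)/R_i(x_i)$, we obtain
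\[
\frac1{\eu(\sN)}=(-1)^{(|I|-1)d}\prod_{i\ne j}(x_i-x_j)^{1-g}\prod_iR_i(x_i)^{g-1-d_i}\prod_{a=1}^g\prod_i(1+\psi_i\theta_{i,a}).
\]

Up to reordering, the only monomials in $\eta_i$ and the $\xi_{i,a}$ with non-zero integral over $X^{(d_i)}$ are the $\eta_i^{d_i-|A|}\prod_{a\in A}\theta_{i,a}$ for $A\subset\{1,\ldots,g\}$, and these have integral one \cite{Macdonald}. So we may replace each $\theta_{i,a}$ above by $\eta_i$ and take the coefficient of $\prod_i\eta_i^{d_i}$. Since $1+\psi_i\eta_i=R'(x_i)/R_i(x_i)$, this is the stated residue.

Finally, $\vartheta=\prod_a(\sum_i\xi_{i,a})(\sum_j\xi_{j,a+g})$. The terms with $i\ne j$ integrate to zero, and $\theta_{i,a}^2=0$. Inserting $\vartheta$ thus multiplies the $a$th factor $\prod_i(1+\psi_i\eta_i)$ by
\[
\sum_i\frac{\eta_i}{1+\psi_i\eta_i}=\sum_i\frac{R(x_i)}{R'(x_i)}.\qedhere
\]
\end{proof}

\subsection{The complex Quot scheme}

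Let $T=(S^1)^n$ act on $V=\C^n$, and hence on $M(\C)$. The fixed points in $Q_d$ form the varieties $Z$ above, with $|I|=k$. At such a point, the derivative of $\beta|_{M^T}$ is the natural map
\begin{equation}\label{eqn:Transverse}
\bigoplus_{i\in I}\Hom\big(\sO(-\Xi_i),\sO(\Delta)/\sO(-\Xi_i)\big)\to\bigoplus_{i\in I}\Hom\big(\sO(-\Xi_i),\sO(\Delta)/\sO\big).
\end{equation}
It is induced by a surjection of torsion sheaves, so it is surjective. Thus \eqref{eqn:Loc} applies. By Lemma~\ref{lem:Chart}(3), the equivariant version of $\langle P\rangle_{k,n,d}$ is the sum over all $Z$ of the residues in Lemma~\ref{lem:Residue}, with $\phi=P$.

Let $\mu_n\subset\C$ be the group of $n$th roots of unity. For a subset $I\subset\mu_n$ with $k$ elements, let $P(I)$ be the value of $P$ on the elements of $I$, and put
\[
J_I:=\prod_{\zeta\in I}\ \prod_{\zeta'\in\mu_n\setminus I}(\zeta-\zeta').
\]
The first identity below is the Vafa--Intriligator formula \cite{Bertram, ST, MO}, and the second is due to Marian and Oprea \cite{MO}.

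\begin{proposition}\label{prop:VI}
For each symmetric polynomial $P$,
\begin{align*}
\sum_{d\ge0}(-1)^{(k-1)d}\langle P\rangle_{k,n,d}&=\sum_IP(I)\,J_I^{g-1},\\
\sum_{d\ge0}(-1)^{(k-1)d}\langle\vartheta P\rangle_{k,n,d}&=\sum_IP(I)\,J_I^{g-1}\Big(\frac{c_1(I)}n\Big)^g.
\end{align*}
\end{proposition}

\begin{proof}
Replace the terms on the left by their equivariant versions and multiply the $d$th term by $q^d$. For degree reasons the result is a polynomial in $q$ and the $w_j$.

Take the $w_j$ to be distinct complex numbers and $q$ small. Summing over $d_i$ replaces $R(x_i)^{-d_i-1}$ by $1/(R(x_i)-q)$, which has a simple pole at the root $\zeta_i$ of $R-q$ near $w_i$. The first sum becomes
\[
\sum_{|I|=k}P\big((\zeta_i)_{i\in I}\big)\prod_{i\in I,\ j\notin I}(\zeta_i-\zeta_j)^{g-1},
\]
and in the second the term for $I$ has the extra factor $(\sum_{i\in I}q/R'(\zeta_i))^g$. These expressions are symmetric in $\zeta_1,\ldots,\zeta_n$. They are thus rational functions of $q$ and the $w_j$, regular where $R-q$ has distinct roots. Now put $w_j=0$ and $q=1$.
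\end{proof}

\subsection{The real Quot scheme}

For a symmetric polynomial $P$ in $2K$ variables, define a symmetric polynomial $P^\flat$ in $K$ variables by
\[
P^\flat(x_1^2,\ldots,x_K^2)=P(x_1,-x_1,\ldots,x_K,-x_K).
\]
We have $c_{2i}^\flat=(-1)^ic_i$, so $P\mapsto P^\flat$ is surjective.

\begin{theorem}\label{thm:Halving}
Let $C$ be a real curve, let $0<K<N$ and let $\delta\ge0$. There is a sign $\epsilon$, independent of $P$, such that
\[
\langle P\rangle^\R_{2K,2N,2\delta}=\epsilon\cdot\langle P^\flat\rangle_{K,N,\delta}.
\]
Only one component of $M(\R)$ contributes to the left-hand side, and the subsheaves in this component are orientable.
\end{theorem}

\begin{proof}
Let $T=(S^1)^N$ act on $\R^{2N}=(\R^2)^N$ by rotations. Then $V:=\R^{2N}\otimes\C$ is a sum $V^+\oplus V^-$ of conjugate subspaces, where $V^+$ has weights $-t_1,\ldots,-t_N$ and $V^-$ has weights $t_1,\ldots,t_N$. In the notation of Lemma~\ref{lem:Residue},
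\[
R(x)=\rho(x^2),\qquad\rho(y):=\prod_{j=1}^N(y-t_j^2).
\]

We begin with the signs. A point $S$ of $M(\R)$ is fixed by the diagonal circle of $T$ if and only if $S_\C=G\oplus\bar G$, where $G\subset\sO(\Delta)\otimes V^+$ has rank $K$ and degree $-\delta$, and $\bar G\subset\sO(\Delta)\otimes V^-$ is its conjugate. The vanishing of $H^1(S^\vee(\Delta))$ is equivalent to that of $H^1(G^\vee(\Delta))$. The fixed locus of the circle is therefore
\[
M':=M_{K,N,\delta}(\C),
\]
which is connected by Lemma~\ref{lem:Chart}(2). The other components of $M(\R)$ have no fixed points, so they contribute zero. For $S$ in $M'$, the bundle $S(\R)$ has a complex structure, so $S$ is orientable throughout the component containing $M'$.

A real homomorphism out of $S$ is the same as a complex homomorphism out of $G$. Along $M'$ we thus have
\[
T_SM(\R)=\Hom_X\big(G,(\sO(\Delta)\otimes V)/(G\oplus\bar G)\big),
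\]
\[
B(\R)_S=\Hom_X\big(G,(\sO(\Delta)/\sO)\otimes V\big).
\]
These formulas make both bundles into $T$-equivariant complex vector bundles on $M'$. Since $M'$ is connected, their complex orientations differ from the chosen ones by constant signs. We let $\epsilon$ be the product of these two signs, and compute with the complex orientations.

The summands coming from $V^+$ are the tangent bundle of $M'$ and the bundle $B$ for $(K,N,\delta)$, and $\beta$ restricts on $M'$ to the corresponding holomorphic section. The summands coming from $V^-$ have no fixed part. Hence \eqref{eqn:Transverse} shows that \eqref{eqn:Loc} applies, with the same fixed loci $Z$ as for the complex number $\langle P^\flat\rangle_{K,N,\delta}$. On each $Z$,
\[
(T_{M(\R)}-B(\R))^{\mathrm{mov}}=\sN-\sA,\qquad\sA:=Rp_*(\sG^\vee\otimes\bar\sG),
\]
where $\sN$ is formed using all of $V$.

We next compute $\eu(\sA)$. The family $\sW=\sG^\vee\otimes\bar\sG$ is the restriction of a holomorphic family over $Z\times Z$ to the graph of the conjugation, so \eqref{eqn:GRR} holds for it. An invariant hermitian metric gives an isomorphism $\bar\sG\cong(\sigma\times1)^*\sG^\vee$ of topological equivariant complex bundles on $X\times Z$. Therefore $(\sigma\times1)^*\sW\cong\sW$. As $\sigma$ reverses the orientation of $X$, this forces $p_*\ch\sW=0$. Thus $\ch\sA=(1-g)\ch\sW_z$, and
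\[
\eu(\sA)=\prod_{i,j\in I}(x_i+x_j)^{1-g}.
\]

The Chern roots of $\sS_z^\vee$ on $Z$ are the $\pm x_i$. By Lemma~\ref{lem:Residue}, the contribution of $Z$ is
\[
(-1)^{(K-1)\delta}\Res_{x_i=t_i}\ P^\flat(x^2)\prod_{i\ne j}(x_i^2-x_j^2)^{1-g}\prod_i\frac{(2x_i)^{1-g}R'(x_i)^g\,dx_i}{R(x_i)^{d_i+1}}.
\]
Use $y_i=x_i^2$ as a local coordinate. Since $R'(x_i)=2x_i\rho'(y_i)$, this equals
\[
(-1)^{(K-1)\delta}\Res_{y_i=t_i^2}\ P^\flat(y)\prod_{i\ne j}(y_i-y_j)^{1-g}\prod_i\frac{\rho'(y_i)^g\,dy_i}{\rho(y_i)^{d_i+1}}.
\]
This is the contribution of $Z$ to the equivariant version of $\langle P^\flat\rangle_{K,N,\delta}$, with $w_j=t_j^2$. Summing over $Z$ gives an identity of polynomials in the $t_j$, and we put $t_j=0$.
\end{proof}

\section{Counting real subbundles}

\subsection{Existence}

Let $\nu$ denote the largest power of $2$ dividing $n$.

\begin{lemma}\label{lem:NonZero}
Fix $m\ge0$. In each of the following cases there are an integer $d\ge0$ and a homogeneous symmetric polynomial $P$, with integer coefficients and of degree at most $D$, having the stated property.\\[3pt]
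1. For any $k$ and $n$, the number $\langle c_k^mP\rangle_{k,n,d}$ is non-zero.\\[2pt]
2. If $\nu$ divides $k$, then $\langle c_k^mP\rangle_{k,n,d}$ is odd.\\[2pt]
3. If $n$ is even and $k\equiv1\bmod\nu$, then $\langle\vartheta c_k^mP\rangle_{k,n,d}$ is odd.
\end{lemma}

\begin{proof}
For a subset $I\subset\mu_n$ with $k$ elements, let
\[
\Pi_I:=\prod_{i=1}^k\ \prod_{\zeta\in\mu_n\setminus I}(x_i-\zeta).
\]
This is a $\Z[\mu_n]$-linear combination of polynomials $P$ of the kind allowed. We have $\Pi_I(I)=J_I$, and $\Pi_I(I')=0$ for $I'\ne I$. Applied to $c_k^m\Pi_I$, the right-hand sides in Proposition~\ref{prop:VI} are a root of unity times
\[
J_I^g\qquad\text{and}\qquad\big(J_I\,c_1(I)/n\big)^g,
\]
respectively. Since $J_I\ne0$, this proves (1).

Let $\mathfrak p$ be a prime of $\Z[\mu_n]$ over $2$. For (2) and (3) it suffices to choose $I$ so that the corresponding expression is a unit at $\mathfrak p$. The difference $\zeta-\zeta'$ is such a unit whenever $\zeta$ and $\zeta'$ lie in different cosets of $\mu_\nu$. For (2), take $I$ to be a union of $k/\nu$ cosets.

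For (3), take $I$ to be the union of $\{1\}$ and $(k-1)/\nu$ non-trivial cosets. Each coset has sum zero, so $c_1(I)=1$. Moreover $J_I$ is a unit times $\prod_{\zeta\in\mu_\nu\setminus\{1\}}(1-\zeta)=\nu$, and $n/\nu$ is odd.
\end{proof}

\begin{theorem}\label{thm:Existence}
Let $E$ be a bundle of rank $n$ on a real curve $C$ of genus $g$.\\[3pt]
1. If $k$ and $n$ are even and $E$ is orientable, then $s_k(E)\le Dg$.\\[2pt]
2. If $C(\R)\ne\emptyset$ and $\nu$ divides $k$, for example if $n$ is odd, then $s_k(E)\le Dg$.\\[2pt]
3. If $C(\R)\ne\emptyset$, $n$ is even and $k\equiv\pm1\bmod\nu$, then $s_k(E)\le(D+1)g$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Embedding} we may assume that $E\subset\sO^n$, with torsion quotient $\sT$.

For (1), write $k=2K$ and $n=2N$. We may assume that the support of $\sT$ has no real point; let $\deg\sT=2m$. The bundle $B_\sT$ is defined on all of $M$. We extend $\beta_\sT$ from $Q_d(\R)$ to a smooth section on $M(\R)$ by patching local algebraic extensions with a partition of unity. By Lemma~\ref{lem:ZeroLocus}, the section
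\begin{equation}\label{eqn:Section}
(\beta,\beta_\sT)\colon M(\R)\to B(\R)\oplus B_\sT(\R)
\end{equation}
has zero set $Q_d(E)(\R)$, and it pulls back the Thom class to the compactly supported class $\tau\cdot c_k^m$. Taking $d=2\delta$ and using Theorem~\ref{thm:Halving}, we conclude:
\begin{equation}\label{eqn:Criterion}
\text{if }\langle c_K^mP\rangle_{K,N,\delta}\ne0\text{ for some }P,\text{ then }Q_{2\delta}(E)(\R)\ne\emptyset.
\end{equation}
Take $P$ and $\delta$ from Lemma~\ref{lem:NonZero}(1), applied to $K$ and $N$. Comparing degrees gives $Km+\deg P=N\delta-K(N-K)(g-1)$. So a point $S$ of $Q_{2\delta}(E)(\R)$ has
\[
s(E,S)=4(N\delta-Km)=D(g-1)+4\deg P\le Dg.
\]

For (2), let $m=\deg\sT$, take $z\in C(\R)$, and take $P$ and $d$ from Lemma~\ref{lem:NonZero}(2). Apply to $[Q_d]^\vir$ the localized top Chern class of $(B_\sT,\beta_\sT)$, and then the polynomial $P$ in the Chern classes of $\sS_z^\vee$. These operations are defined over $\R$. They produce a zero-cycle on $Q_d(E)$ of degree $\langle c_k^mP\rangle_{k,n,d}$, which is odd. Hence $Q_d(E)$ has a real point $S$, and
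\[
s(E,S)=nd-km=D(g-1)+\deg P\le Dg.
\]

For (3), we have $s_k(E)=s_{n-k}(E^\vee)$, so we may assume that $k\equiv1\bmod\nu$. We argue as for (2), using Lemma~\ref{lem:NonZero}(3), and apply in addition the refined Gysin map for the real point $[\sO(-dz)]$ of $\Pic^{-d}(C)$. This lowers dimension by $g$, and gives a real point $S$ with
\[
s(E,S)=D(g-1)+\deg P+g\le(D+1)g.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:NonOrientable}
Let $k$ and $n$ be even, and suppose $E(\R)$ is non-orientable over exactly $w$ components of $C(\R)$. An elementary modification at one point of each of them gives an orientable subsheaf of colength $w$. Applying this to $E$ and to $E^\vee$, we find $s_k(E)\le Dg+w\min(k,n-k)$. By (2), the last term can be omitted if $\nu$ divides $k$. We do not know if it can be omitted in general.
\end{remark}

\subsection{The signed count}

We recall the complex results that we need. Let $g\ge2$, let $0<K<N$ and let $e$ be an integer. Let $f$ be the largest integer with
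\[
\varepsilon:=Ke-Nf-K(N-K)(g-1)\ge0.
\]
For a general stable bundle $F$ of rank $N$ and degree $e$ on a complex curve of genus $g$, the maximal subbundles of rank $K$ have degree $f$ \cite{Hirschowitz, CH}, and their Quot scheme is smooth of dimension $\varepsilon$ \cite[\S4]{Holla}. When $\varepsilon=0$, we write $\mathsf m_g(K,N,e)$ for the number of its points.

\begin{theorem}\label{thm:Count}
Let $E$ be an orientable bundle of rank $n=2N$ and degree $2e$ on a real curve of genus $g\ge2$. Let $k=2K$, and let $f$ and $\varepsilon$ be as above.\\[3pt]
1. $E$ has a real subsheaf of rank $k$ and degree $2f$. In particular,
\[
s_k(E)\le D(g-1)+4\varepsilon\le D(g-1)+2n-4.
\]
2. Suppose that $\varepsilon=0$ and that the Quot scheme of subsheaves of $E$ of rank $k$ and degree $2f$ is finite and reduced. Then its real points are transverse zeros of \eqref{eqn:Section}, and the sum of their local degrees is $\pm\mathsf m_g(K,N,e)$, where
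\[
\mathsf m_g(K,N,e)=(-1)^{(K-1)f}\sum_{I\subset\mu_N,\ |I|=K}c_K(I)^{-e}J_I^{g-1}.
\]
At least $\mathsf m_g(K,N,e)$ of these subsheaves are real and orientable.
\end{theorem}

\begin{proof}
Choose a general $F$ on $X$ as above. Twist both $E$ and $F$ by $\sO(-jx)$ for large $j$. This changes neither the assertions nor the right-hand side of the last formula. We may then assume that $F\subset\sO^N$, that $E\subset\sO^n$ is an isomorphism at the real points, and that $m:=-e$ and $\delta:=-f$ are non-negative.

The scheme $Q_\delta(F)$ is smooth of the expected dimension, so Lemmas~\ref{lem:ZeroLocus} and \ref{lem:Chart} give
\[
\langle c_K^mc_1^\varepsilon\rangle_{K,N,\delta}=\int_{Q_\delta(F)}c_1^\varepsilon.
\]
All points of $Q_\delta(F)$ are subbundles, so there is an evaluation morphism from $X\times Q_\delta(F)$ to the Grassmann bundle of $F$. If it contracted a curve $\{z\}\times\Gamma$, then by the rigidity lemma it would contract $\{z'\}\times\Gamma$ for all $z'$, and the subbundles parametrized by $\Gamma$ would coincide. Hence $Q_\delta(F)\to\Gr(K,F_z)$ is finite, $c_1$ is ample, and the integral is positive. Now (1) follows from \eqref{eqn:Criterion} and $\varepsilon\le N-1$.

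For (2), the bundle in \eqref{eqn:Section} has rank $\dim M$. At a zero, the kernel of the derivative is the Zariski tangent space of $Q_{2\delta}(E)$, which is zero by assumption. So the zeros are transverse, and their local degrees add up to $\langle c_k^m\rangle^\R_{k,n,2\delta}$. By Theorem~\ref{thm:Halving} this is $\pm\langle c_K^m\rangle_{K,N,\delta}=\pm\mathsf m_g(K,N,e)$, and the same sum is obtained from a single component of $M(\R)$ consisting of orientable subsheaves. The formula for $\mathsf m_g$, which is Holla's, follows from Proposition~\ref{prop:VI}.
\end{proof}

\begin{remark}
Suppose $\varepsilon=0$. By the complex results recalled above, applied to the ranks $k$ and $n$, there is a dense Zariski open set of bundles for which the Quot scheme in (2) is finite and reduced and consists of maximal subbundles. The stack of bundles is smooth and irreducible, so every orientable $E$ has arbitrarily small real deformations in this set.
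\end{remark}

\begin{ex}
For roots of unity we have $(\zeta-\zeta')(\zeta'-\zeta)=\zeta\zeta'|\zeta-\zeta'|^2$, which gives $J_I=c_K(I)^{-K}|J_I|$ for $I\subset\mu_N$ with $K$ elements. Taking $f=0$ and $e=(N-K)(g-1)$, the signed count is, up to sign,
\[
\mathsf v_g(K,N):=\sum_{I\subset\mu_N,\ |I|=K}|J_I|^{g-1},
\]
while the complex count is $\mathsf v_g(2K,2N)$. This yields the table in the introduction. For instance, $\mathsf v_g(1,N)=N^g$ and $\mathsf v_g(2,4)=4\cdot8^{g-1}+2\cdot4^{g-1}$.
\end{ex}

\section{Real forms and Schubert varieties}

Let $Y=\Gr(k,\C^n)$. A {\em real form} of $\C^n$ is a real subspace $W$ with $\C^n=W\oplus iW$. For $0\le a\le\min(k,n-k)$, put
\[
Y_a(W):=\{\Lambda\in Y\mid\dim_\R(\Lambda\cap W)\ge k-a\},\qquad b_a:=\Big\lceil\frac{D-na+a^2}2\Big\rceil.
\]
We have $D-na+a^2=(k-a)(n-k-a)$, so $0\le b_a\le D$. For the largest value of $a$, the set $Y_a(W)$ is all of $Y$.

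For a subset $A\subset\{1,\ldots,n\}$ with $k$ elements, let $p_A$ be the Pl\"ucker coordinate and let $\ell(A)=\sum_{i\in A}i-\binom{k+1}2$. Define closed subvarieties of $Y$ by
\[
\Sigma^b:=\{p_A=0\text{ whenever }\ell(A)<b\},\qquad\Sigma_b:=\{p_A=0\text{ whenever }\ell(A)\ge b\}.
\]
The Schubert cell indexed by $A$ has dimension $\ell(A)$, the opposite cell has codimension $\ell(A)$, and $p_A$ vanishes nowhere on either. Thus $\Sigma^b$ has codimension at least $b$, and $\Sigma_b$ has dimension at most $b-1$.

\begin{lemma}\label{lem:Collapse}
For each $a$, let $\sU_a$ be a neighborhood of $\Sigma^{b_a}$ in the classical topology of $Y$. Then there is a real form $W$ with $Y_a(W)\subset\sU_a$ for all $a$.
\end{lemma}

\begin{proof}
A point of $Y_a(W)$ is obtained by choosing a real subspace of $W$ of dimension $k-a$, and then a complex subspace of dimension $a$ in the quotient of $\C^n$ by its complex span. So $Y_a(W)$ is a compact semi-algebraic set of real dimension at most
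\[
(k-a)(n-k+a)+2a(n-k)=2D-(D-na+a^2).
\]
The real dimension of $\Sigma_{b_a}$ is at most $2b_a-2$, which is less than $D-na+a^2$. Since $\operatorname{GL}_n(\C)$ acts transitively on $Y$, a dimension count shows that a general translate $hY_a(W)=Y_a(hW)$ misses $\Sigma_{b_a}$. We may thus assume that $Y_a(W)\cap\Sigma_{b_a}=\emptyset$ for all $a$.

The matrix $h_t=\operatorname{diag}(t,t^2,\ldots,t^n)$ multiplies $p_A$ by $t^{\ell(A)}$, up to a common factor. On the compact set $Y_a(W)$, the coordinates with $\ell(A)\ge b_a$ have no common zero. The ratio
\[
\sum_{\ell(A)<b_a}|p_A|\ \Big/\sum_{\ell(A)\ge b_a}|p_A|
\]
therefore tends to zero uniformly on $Y_a(h_tW)$ as $t\to\infty$. Hence $h_tW$ has the required property for large $t$.
\end{proof}

\begin{proposition}\label{prop:Forms}
Let $z_0,\ldots,z_g$ be distinct points of $\P^1(\C)$. There are real forms $W_0,\ldots,W_g$ of $\C^n$ such that each subbundle $G\subset\sO_{\P^1}^n$ of rank $k$ and degree $-\delta$ satisfies
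\[
n\delta+D\ge\sum_{i=0}^gb_{a_i},\qquad\text{where }a_i:=k-\dim_\R(G_{z_i}\cap W_i).
\]
\end{proposition}

\begin{proof}
Call a tuple $(\delta,a_0,\ldots,a_g)$ with $\delta\ge0$ {\em bad} if it violates the inequality. There are finitely many bad tuples.

The variety of maps $\P^1\to Y$ of degree $\delta$ has dimension $n\delta+D$. Let $\Gamma_\delta\subset Y^{g+1}$ be the Zariski closure of its image under evaluation at the $z_i$. By Kleiman's theorem \cite{Kleiman}, for general $h_0,\ldots,h_g\in\operatorname{GL}_n(\C)$ we have
\[
\Gamma_\delta\cap\prod_{i=0}^gh_i\Sigma^{b_{a_i}}=\emptyset
\]
for every bad tuple. By compactness, this remains true with each $\Sigma^{b_a}$ replaced by a small neighborhood $\sU_a$. Take $W$ from Lemma~\ref{lem:Collapse} and put $W_i=h_iW$. For a subbundle $G$, the point $(G_{z_0},\ldots,G_{z_g})$ lies in $\Gamma_\delta\cap\prod_ih_i\sU_{a_i}$, so its tuple is not bad.
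\end{proof}

\section{Bundles with large Segre invariant}\label{sec:Examples}

Put $D':=D$ if $D$ is even and $D':=D+1$ if $D$ is odd.

\begin{theorem}\label{thm:Examples}
For each $g\ge0$ and $0\le r\le g+1$, there are a real curve $C$ of genus $g$, with $C(\R)$ having $r$ components, and a bundle $E$ on $C$ of rank $n$ and trivial determinant, such that
\[
s_k(E)\ge D'(g+1)-2D.
\]
\end{theorem}

\begin{proof}
Write $s_0=D'(g+1)-2D$. We first construct an example on a nodal curve. Take $z_i$ and $W_i$ as in Proposition~\ref{prop:Forms}. Multiplying $W_i$ by a complex scalar does not change the numbers $a_i$, so we may assume that $\bigwedge^n_\R W_i=\R$ inside $\bigwedge^n_\C\C^n=\C$.

Regard $\P^1_\C$ as a scheme over $\R$. Let $C_0$ be the real curve with the same underlying space and with structure sheaf
\[
\sO_{C_0}:=\{\phi\in\sO_{\P^1_\C}\mid\phi(z_i)\in\R\text{ for all }i\}.
\]
Its complexification consists of two conjugate lines meeting transversely in $g+1$ points. So $C_0$ is irreducible over $\R$, has arithmetic genus $g$, and its real points are $g+1$ nodes of the form $u^2+v^2=0$. Let
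\[
E_0:=\{\phi\in\sO^n_{\P^1_\C}\mid\phi(z_i)\in W_i\text{ for all }i\}.
\]
A real basis of $W_i$ frames $E_0$ near $z_i$, so $E_0$ is a vector bundle of rank $n$ on $C_0$ with trivial determinant.

Let $S\subset E_0$ be a subsheaf of generic rank $k$, and put $\deg S=\chi(S)-k(1-g)$, with $\chi$ computed over $\R$. The generic fiber of $S$ determines a subbundle $G\subset\sO^n_{\P^1_\C}$ of some degree $-\delta$, and $S$ has finite colength in $G\cap E_0$. With $a_i$ as in Proposition~\ref{prop:Forms},
\[
\chi(S)\le\chi(G\cap E_0)=2(k-\delta)-\sum_{i=0}^g(k+a_i).
\]
Thus $\deg S\le-2\delta-\sum_ia_i$, and the proposition gives
\[
-n\deg S\ge2n\delta+n\sum_{i=0}^ga_i\ge\sum_{i=0}^g(2b_{a_i}+na_i)-2D.
\]
Now $2b_a+na\ge D+a^2\ge D$. If $D$ is odd then $n$ is even, so $2b_a+na$ is even and is at least $D+1$. In both cases, $-n\deg S\ge s_0$.

It remains to smooth the pair $(C_0,E_0)$. Deformations of a nodal curve are unobstructed and map smoothly onto the deformations of its nodes \cite[\S1]{DM}. There is no obstruction to extending an $\operatorname{SL}_n$-bundle along them, as coherent $H^2$ vanishes on $C_0$. By algebraization \cite{Artin}, we obtain a flat projective family of curves with an $\operatorname{SL}_n$-bundle over a smooth real variety $U$, having fiber $(C_0,E_0)$ at a point $o\in U(\R)$. Near the $i$th node the family has the analytic equation $u^2+v^2=t_i$, where $t_0,\ldots,t_g$ are part of a coordinate system at $o$. A real point near $o$ at which $r$ of the $t_i$ are positive and the others negative gives a smooth curve $C$ with $r$ real components, and a bundle $E$ on it.

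Let $f_0$ be the least integer with $-nf_0<s_0$. Consider the relative Quot schemes of subsheaves having the Hilbert polynomial of a sheaf of rank $k$ and degree $f_0$ or $f_0+1$. They are proper over $U$, and we have shown that they have no real point over $o$. So they have no real point over a neighborhood of $o$ in $U(\R)$. A real subsheaf of $E$ contains another of the same rank and of degree two less, obtained by an elementary modification at a non-real point. Hence, close enough to $o$, the bundle $E$ has no real subsheaf of rank $k$ and degree at least $f_0$. That is, $s_k(E)\ge s_0$.
\end{proof}

\begin{corollary}\label{cor:Main}
Let $s_{k,n}(g)$ be the maximum of $s_k(E)$ over all orientable bundles $E$ of rank $n$ on real curves of genus $g$ with a real point.\\[3pt]
1. If $D$ is even, then $D(g-1)\le s_{k,n}(g)\le Dg$.\\[2pt]
2. If $D$ is odd, then $s_{k,n}(g)\ge(D+1)g-D+1$, so \eqref{eqn:MS} fails for every $g\ge D$.\\[2pt]
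3. If $D$ is odd and $k\equiv\pm1\bmod\nu$, which is automatic when $8\nmid n$, then $s_{k,n}(g)\le(D+1)g$.\\[2pt]
4. For even $n$ we have $s_{1,n}(g)=ng$. In particular, a ruled surface $\P(E)$ over a real curve of genus $g$ with a real point has a real section of self-intersection at most $2g$, and this bound is sharp for every $g$.
\end{corollary}

\begin{proof}
If $D$ is even, then either $n$ is odd or both $k$ and $n$ are even. If $D$ is odd, then $k$ is odd and $n$ is even. So (1), (2) and (3) follow from Theorems~\ref{thm:Existence} and \ref{thm:Examples}.

For (4), we have $D+1=n$. The bundle of Theorem~\ref{thm:Examples} has $s_1(E)>n(g-1)$, and $s_1(E)$ is divisible by $n$ because $\deg E=0$. Thus $s_1(E)\ge ng$, while Theorem~\ref{thm:Existence}(3) gives $s_1\le ng$ for every bundle. Finally, for $n=2$ the section of $\P(E)$ given by a line subbundle $S$ has self-intersection $s(E,S)$.
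\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, {\em Geometry of algebraic curves, Vol.~I}. Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{Artin} M.~Artin, {\em Algebraization of formal moduli: I}. In: Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 21--71.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, {\em The moment map and equivariant cohomology}. Topology 23 (1984), 1--28.

\bibitem{Bertram} A.~Bertram, {\em Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian}. Internat. J. Math. 5 (1994), 811--825.

\bibitem{CH} I.~Choe and G.~H.~Hitching, {\em Secant varieties and Hirschowitz bound on vector bundles over a curve}. Manuscripta Math. 133 (2010), 465--477.

\bibitem{DM} P.~Deligne and D.~Mumford, {\em The irreducibility of the space of curves of given genus}. Publ. Math. IH\'ES 36 (1969), 75--109.

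\bibitem{FM} L.~M.~Feh\'er and \'A.~K.~Matszangosz, {\em Halving spaces and lower bounds in real enumerative geometry}. Algebr. Geom. Topol. 22 (2022), 433--472.

\bibitem{FK} S.~Finashin and V.~Kharlamov, {\em Abundance of 3-planes on real projective hypersurfaces}. Arnold Math. J. 1 (2015), 171--199.

\bibitem{Fulton} W.~Fulton, {\em Intersection theory}. Second edition, Springer, 1998.

\bibitem{Hirschowitz} A.~Hirschowitz, {\em Probl\`emes de Brill--Noether en rang sup\'erieur}. Pr\'epublications Math\'ematiques 91, Nice, 1986; C. R. Acad. Sci. Paris S\'er. I 307 (1988), 153--156.

\bibitem{Holla} Y.~I.~Holla, {\em Counting maximal subbundles via Gromov--Witten invariants}. Math. Ann. 328 (2004), 121--133.

\bibitem{Kleiman} S.~L.~Kleiman, {\em The transversality of a general translate}. Compositio Math. 28 (1974), 287--297.

\bibitem{Macdonald} I.~G.~Macdonald, {\em Symmetric products of an algebraic curve}. Topology 1 (1962), 319--343.

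\bibitem{MO} A.~Marian and D.~Oprea, {\em Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}. Duke Math. J. 136 (2007), 81--113.

\bibitem{MS} S.~Mukai and F.~Sakai, {\em Maximal subbundles of vector bundles on a curve}. Manuscripta Math. 52 (1985), 251--256.

\bibitem{Nagata} M.~Nagata, {\em On self-intersection number of a section on a ruled surface}. Nagoya Math. J. 37 (1970), 191--196.

\bibitem{OT1} Ch.~Okonek and A.~Teleman, {\em Abelian Yang--Mills theory on Real tori and theta divisors of Klein surfaces}. Comm. Math. Phys. 323 (2013), 813--858.

\bibitem{OT2} Ch.~Okonek and A.~Teleman, {\em Intrinsic signs and lower bounds in real algebraic geometry}. J. Reine Angew. Math. 688 (2014), 219--241.

\bibitem{ST} B.~Siebert and G.~Tian, {\em On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}. Asian J. Math. 1 (1997), 679--695.

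\bibitem{Sottile} F.~Sottile, {\em Real rational curves in Grassmannians}. J. Amer. Math. Soc. 13 (2000), 333--341.

\end{thebibliography}

\end{document}
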